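\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\DD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{\bf $L^p$-exponential stability of 1D damped wave equations for $1\le p\le\infty$: sharp conditions and exact decay rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every $p\in[1,\infty]$, which non-negative dampings $a\in L^1_{\rm loc}(0,1)$, $a\not\equiv0$, make the Dirichlet wave equation exponentially stable in $W^{1,p}_0\times L^p$. For $p=1$ and $p=\infty$ the condition is $\int_0^1x(1-x)a<\infty$. This contains a conjecture of Kafnemer, Mebkhout, Jean and Chitour. For $1<p<\infty$ the condition is the strictly weaker $\sup_\delta\delta\int_\delta^{1-\delta}a<\infty$. The decay rate is always given by the spectrum, and it does not depend on $p$ under the first condition. For measurable time-dependent dampings that are uniformly integrable along rays, we prove that the rate does not depend on $p\in[1,\infty]$ either, and we characterize stability by a Cheeger-type inequality.
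\end{abstract}

\section{Introduction}

We study the long-time behaviour in $X_p=W^{1,p}_0(0,1)\times L^p(0,1)$, $1\le p\le\infty$, of
\begin{equation}\label{prob}
\begin{cases}
z_{tt}-z_{xx}+a\,z_t=0,& t>0,\ x\in(0,1),\\
z(t,0)=z(t,1)=0,& t\ge0,\\
z(0,\cdot)=z_0,\quad z_t(0,\cdot)=z_1,
\end{cases}
\end{equation}
where the damping $a$ is non-negative. It may be unbounded, and it need not be positive on any interval.

For $p=2$, exponential stability under a localized damping goes back to \cite{RT}; an explicit strict Lyapunov function was recently built in \cite{Coron}. Cox and Zuazua \cite{CZ} identified the decay rate with the spectral abscissa when $a$ has bounded variation. The non-integrable damping $2\alpha/x$ is studied in \cite{CC,FHS}. It is always stabilizing, and \cite{FHS} identifies the rate when $\alpha$ is large or an integer. For time-dependent dampings we refer to \cite{LLTT,Kl}. Niu, Wang and Xiang \cite{NWX} and Huang and Xiang \cite{HX} characterized observability from a measurable space-time set by the geometric control condition together with a symmetry condition.

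The $L^p$ theory was developed in \cite{Har09,CMP}. Kafnemer, Mebkhout, Jean and Chitour \cite{KMJC} proved exponential stability for $1<p<\infty$ when $a$ is continuous and bounded below on an interval. For $p\in\{1,\infty\}$ they treated constant dampings $a<4$, and conjectured that any localized damping suffices. Chitour and Nguyen \cite{CN} covered $1<p<\infty$ and bounded dampings $a(t,x)$ that are bounded below on a fixed interval. Their method excludes the endpoints, which are again listed as open in \cite{CKMM}. Decay in $W^{1,\infty}$ for dampings acting on the whole interval is studied in \cite{AA}. For regular time-independent coefficients, the spectral theory of hyperbolic systems \cite{NRL,Li} and the $L^1$ theory of kinetic equations \cite{BS} give results closely related to the conjecture. We therefore regard the sharp conditions, and the treatment of singular and time-dependent dampings, as our main contribution.

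Theorem~\ref{main} settles the stability question for every time-independent $a\in L^1_{\rm loc}(0,1)$ and every $p$. The conjecture of \cite{KMJC} is true, and yet the endpoints do behave differently. For instance, $a=x^{-\beta}$ is exponentially stabilizing for all $p$ if $\beta<2$, exactly for $1<p<\infty$ if $\beta=2$, and for no $p$ if $\beta>2$. Theorem~\ref{time} extends the Dirichlet result of \cite{CN} to the endpoints and replaces its lower bound on $a$ by a necessary and sufficient condition. It also gives $L^\infty$ decay for nonlinear dampings. We do not treat measure-valued dampings, or time-dependent ones that are not uniformly integrable along rays.

The proofs use the positivity of the flow of the Riemann invariants, which underlies Kac's model of the telegraph equation \cite{Kac}. At the endpoints we replace energy estimates by inequalities of Doeblin--Fortet type, used as in \cite{Hen}. We also borrow Haraux's comparison of damped and free solutions \cite{Har89}, the proof of Cheeger's inequality from \cite{LS}, and the $L^p$-averaging in time used for positive semigroups in \cite{MS} (see also \cite{Weis}).

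Section~2 fixes notation and Section~3 constructs the solutions. Section~4 contains the main theorem and Section~5 its time-dependent counterpart. Section~6 computes the exact order of decay for constant dampings. Auxiliary results are collected in an appendix.

\section{Setting and notation}

Solutions are complex-valued. Let $\T=\mathbb R/2\mathbb Z$, with Lebesgue measure. We write $\|\cdot\|_p$ for the norm of $L^p(\T)$ and for the corresponding operator norm, and $p'$ for the conjugate exponent. Set
\[
Rf(x)=f(-x),\qquad \Pi f=\tfrac12\int_\T f,\qquad L^p_0=\{f\in L^p(\T):\Pi f=0\}.
\]
We extend $a$ evenly, and the components of $(u,v)\in X_p$ oddly, to $2$-periodic functions of $x$. Then $(u,v)\mapsto u'+v$ is an isomorphism of $X_p$ onto $L^p_0$. We use it to identify these spaces and to norm $X_p$. The function $w=z_x+z_t$ on $\T$ contains both Riemann invariants, since $Rw=z_x-z_t$, and \eqref{prob} becomes
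\begin{equation}\label{eqw}
w_t-w_x=-b\,(w-Rw),\qquad b=a/2 .
\end{equation}
We work under one of two hypotheses.

\medskip\noindent
$\mathbf{(H_1)}$ $a=a(x)$ belongs to $L^1_{\rm loc}(0,1)$, is non-negative, and is not zero almost everywhere.

\medskip\noindent
$\mathbf{(H_2)}$ $a=a(t,x)$ is measurable and non-negative, and
\[
\eta(\Lambda):=\sup_{s\ge0}\ \operatorname*{ess\,sup}_{y\in\T}\int_s^{s+1}\big(a(t,y-t)-\Lambda\big)_+dt\longrightarrow0\quad\text{as }\Lambda\to\infty .
\]
Hypothesis $\mathbf{(H_2)}$ holds if $a$ is bounded, and more generally if $a(t,x)\le\bar a(x)$ with $\bar a\in L^1(0,1)$. Under $\mathbf{(H_1)}$ we set
\[
\II(a)=\int_0^1x(1-x)a(x)\,dx,\qquad \HH(a)=\sup_{0<\delta<1/2}\ \delta\int_\delta^{1-\delta}a(x)\,dx\le2\,\II(a).
\]
The solution operator on $X_p$ from time $s$ to time $t$ is denoted by $S_p(t,s)$, or by $S_p(t-s)$ under $\mathbf{(H_1)}$. Its growth bound $\omega_p\in[-\infty,0]$ is the infimum of the $\omega$ for which $\sup_{0\le s\le t}e^{-\omega(t-s)}\|S_p(t,s)\|<\infty$. Exponential stability means $\omega_p<0$. By convention, $\sup\emptyset=-\infty$.

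\section{Well-posedness}

Along characteristics, \eqref{eqw} with $w(s)=f$ reads
\begin{equation}\label{mild}
w(t,x)=f(x+t-s)-\int_s^t\big[b(w-Rw)\big](\tau,x+t-\tau)\,d\tau .
\end{equation}
If $a$ is integrable along rays and $w$ is bounded, this is equivalent to
\begin{equation}\label{duh}
w(t,x)=d(t,s,x)f(x+t-s)+\int_s^td(t,\tau,x)\,\big[b\,Rw\big](\tau,x+t-\tau)\,d\tau,
\end{equation}
where $d(t,\tau,x)=\exp\big(-\int_\tau^tb(r,x+t-r)\,dr\big)$. Under $\mathbf{(H_1)}$, let $V=H^1_0(0,1)\cap L^2(a\,dx)$ and
\[
A(u,v)=(v,u''-av),\qquad D(A)=\{(u,v)\in H_0^1\times V:\ u''-av\in L^2(0,1)\}.
\]

\begin{Proposition}[Well-posedness]\label{wp}
Assume $\mathbf{(H_1)}$ or $\mathbf{(H_2)}$. The solution operators of \eqref{mild} for the dampings $a_n=\min(a,n)$ converge strongly in $L^2(\T)$, locally uniformly in time, to an evolution family $U(t,s)$ with the following properties.
\begin{itemize}
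\item[(a)] $U(t,s)$ preserves positivity, $U(t,s)1=1$ and $\Pi U(t,s)=\Pi$. It defines a contraction of every $L^p(\T)$.
\item[(b)] The transpose of $U(t,s)$ is $R\check U(t,s)R$, where $\check U$ corresponds to the damping $a(s+t-\tau,x)$, $\tau\in[s,t]$.
\item[(c)] If $f\in L^\infty$ and $w=U(\cdot,s)f$, then $z(t,x)=\frac12\int_0^x(w+Rw)(t,y)\,dy$ satisfies $z_x+z_t=w$ and $z_x-z_t=Rw$.
\end{itemize}
Under $\mathbf{(H_2)}$, $w$ in (c) is the unique locally bounded solution of \eqref{mild}. Under $\mathbf{(H_1)}$, $U(t,s)=U(t-s)$, and the restriction of $U$ to $X_2$ is the $C^0$-semigroup generated by $A$.
\end{Proposition}

\begin{proof}
For bounded $a$, Picard iteration solves \eqref{mild} in every $L^p$, and iterating \eqref{duh} gives positivity. Constants are solutions, and the mean is conserved because $b(w-Rw)$ is odd. This gives contractivity in $L^\infty$ and $L^1$, hence in $L^p$. The change of variables $(\tau,x)\mapsto(s+t-\tau,-x)$ turns the adjoint equation into \eqref{eqw} with the reversed damping, which proves (b). The even part of \eqref{eqw} is $(w+Rw)_t=(w-Rw)_x$, which proves (c). These properties survive strong limits, so it remains to prove convergence and identify the limit.

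Under $\mathbf{(H_2)}$, there is $h\in(0,1]$ such that the integral of $a$ along almost every ray of duration $h$ is at most $1/2$. On a time interval of length $h$, the right-hand side of \eqref{mild} is then a $\frac12$-contraction of $L^\infty$. Its fixed points for $a$ and $a_n$ differ by at most $2\eta(n)\|f\|_\infty$. Iteration in time and density finish the proof.

Under $\mathbf{(H_1)}$, $C_c^\infty(0,1)$ is dense in $V$: approximate a real $v$ by $(|v|-\eps)_+\operatorname{sgn}v$ and mollify. Hence, for the scalar product $\int_0^1(u_1'\bar u_2'+v_1\bar v_2)$,
\begin{equation}\label{diss}
\Re\langle A(u,v),(u,v)\rangle=-\int_0^1a|v|^2 .
\end{equation}
The equation $(1-A)(u,v)=(f,g)$ means that $u=v+f$ and
\[
\int_0^1\big(v'\bar\phi'+(1+a)v\bar\phi\big)=\int_0^1(g\bar\phi-f'\bar\phi'),\qquad\phi\in V .
\]
It is solvable by the Lax--Milgram theorem, so $A$ generates a contraction semigroup. Let $v_n$ solve the same problem with $a_n$. Then $\|v_n\|_{H^1}^2+\int a_n|v_n|^2$ is bounded. Every weak limit of $(v_n)$ belongs to $V$ by Fatou's lemma, and equals $v$, as one sees by testing with $C_c^\infty$. Taking $\phi=v_n$ shows that $\|v_n\|_{H^1}^2+\int a_n|v_n|^2\to\|v\|_{H^1}^2+\int a|v|^2$. Both terms are lower semicontinuous along the sequence, so $v_n\to v$ in $H^1$. The Trotter--Kato theorem (Lemma~\ref{facts}) concludes.
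\end{proof}

We define $S_p$ as the restriction of $U$ to $L^p_0$, and put $P=U-\Pi$. Then $\|S_p\|\le\|P\|_p\le2\|S_p\|$. Under $\mathbf{(H_1)}$ and for $p<\infty$, $S_p$ is strongly continuous, by density of bounded functions. We denote its generator by $A_p$, so that $A_2=A$. Property (b) and the Riesz--Thorin theorem give, under $\mathbf{(H_1)}$,
\begin{equation}\label{interp}
\omega_p=\omega_{p'},\qquad\omega_2\le\omega_p\le\omega_\infty,\qquad\omega_p\le\tfrac2p\,\omega_2\quad\text{for }2\le p<\infty .
\end{equation}

\section{Exponential stability}

\begin{Theorem}[Exponential stability and decay rate]\label{main}
Assume $\mathbf{(H_1)}$.
\begin{itemize}
\item[(i)] For $1<p<\infty$, $S_p$ is exponentially stable if and only if $\HH(a)<\infty$.
\item[(ii)] For $p\in\{1,\infty\}$, $S_p$ is exponentially stable if and only if $\II(a)<\infty$.
\item[(iii)] In all cases, $\omega_p=\sup\Re\sigma(A_p)$ for $1\le p<\infty$, and $\omega_\infty=\omega_1$.
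\item[(iv)] If $\II(a)<\infty$, then for every $p\in[1,\infty]$,
\[
\omega_p=\sup\{\Re\lambda:\ \lambda\text{ is an eigenvalue of }A\}.
\]
\end{itemize}
\end{Theorem}

The proof occupies the rest of this section, where $\mathbf{(H_1)}$ is in force.

\subsection{Necessary conditions}

\begin{Lemma}\label{nec}
Suppose that $\omega_p<0$, or that $p<\infty$ and $0\notin\sigma(A_p)$. Then $\HH(a)<\infty$. If moreover $p\in\{1,\infty\}$, then $\II(a)<\infty$.
\end{Lemma}

\begin{proof}
In both cases the operators $\int_0^\infty e^{-\lambda t}P(t)\,dt$ are bounded on $L^p$ uniformly in $\lambda>0$. By transposition and interpolation, the same holds on $L^{p'}$ and $L^2$. Hence $A$ is invertible. If $p\in\{1,\infty\}$, letting $\lambda\to0$ also shows that $A^{-1}X_\infty\subset X_\infty$.

For $u\in H^1_0$ we have $A^{-1}(u,0)=(y,u)$, with $u\in V$ and $y''=au$. Therefore
\[
\int_0^1a|u|^2=-\int_0^1y'\bar u'\le C\int_0^1|u'|^2 .
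\]
The choice $u=\min(x,1-x,\delta)$ gives $\HH(a)\le2C$. If $p\in\{1,\infty\}$, take $u=x(1-x)$. Then $y'$ is bounded and $y''=au\ge0$, so $au$ is integrable.
\end{proof}

\subsection{Case where $p=2$}

\begin{Proposition}\label{hilb}
If $\HH(a)<\infty$, then $\omega_2<0$.
\end{Proposition}

\begin{proof}
Write $\HH=\HH(a)$. By Fubini's theorem and Hardy's inequality, every $u\in H^1_0$ satisfies
\[
\int_0^{1/2}a|u|^2\le2\HH\int_0^{1/2}\frac{|u||u'|}{x}\,dx\le4\HH\int_0^{1/2}|u'|^2,
\]
and likewise on $(\frac12,1)$ (this is Muckenhoupt's criterion \cite{Mu}). So $V=H_0^1$ and multiplication by $a$ is bounded from $H^1_0$ to $H^{-1}$. Thus $A$ is invertible, with $A^{-1}(f,g)=(y,f)$ and $y''=af+g$. Its resolvent is therefore bounded on some segment $i[-\tau_0,\tau_0]$, $\tau_0>0$.

Let $|\tau|\ge\tau_0$ and $(i\tau-A)(u,v)=(f,g)$. Put $m=u'$, $e=|m|^2+|v|^2$, $\varphi=(|f'|^2+|g|^2)^{1/2}$, and
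\[
N^2=\int_0^1e,\qquad F^2=\int_0^1\varphi^2,\qquad D=\int_0^1a|v|^2 .
\]
By \eqref{diss}, $D\le NF$. The functions $v$ and $m$ are locally absolutely continuous in $(0,1)$, with
\begin{equation}\label{ode}
v'=i\tau m-f',\qquad m'=i\tau v+av-g .
\end{equation}
In particular $|e'|\le2a|m||v|+2\varphi\sqrt e$.

On $(0,\frac12]$ we use the multiplier $\psi(x)=x+\int_0^xs^2a(s)\,ds$. Since $\int_0^xs^2a=\int_0^x2r\int_r^xa\,dr\le2\HH x$, we have $\psi\le\kappa x$ with $\kappa=1+2\HH$. Integrating by parts and dropping the term $-\psi(\delta)e(\delta)\le0$, we get
\[
\int_\delta^{1/2}(1+x^2a)e\le\frac\kappa2e(\tfrac12)+\int_\delta^{1/2}\psi|e'|
\le\frac\kappa2e(\tfrac12)+\int_\delta^{1/2}\big(x^2ae+\kappa^2a|v|^2+\kappa\varphi\sqrt e\big).
\]
The terms $x^2ae$ cancel. Let $\delta\to0$ and add the symmetric estimate on $(\frac12,1)$:
\begin{equation}\label{mult}
N^2\le\kappa\,e(\tfrac12)+\kappa^2D+\kappa NF .
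\end{equation}

Fix $J=[\delta,1-\delta]$ with $\int_Ja>0$. Variation of constants in \eqref{ode} gives, for $x\in J$,
\[
\big|v(x)-v(\tfrac12)\cos\tau(x-\tfrac12)-i\,m(\tfrac12)\sin\tau(x-\tfrac12)\big|\le\int_J(a|v|+2\varphi)\le C(\sqrt D+F).
\]
The Hermitian form $(\alpha,\beta)\mapsto\int_Ja\,|\alpha\cos\tau(x-\frac12)+\beta\sin\tau(x-\frac12)|^2$ is positive definite for $\tau\ne0$ and continuous in $\tau$. By the Riemann--Lebesgue lemma, it tends to $\frac12(|\alpha|^2+|\beta|^2)\int_Ja$ as $|\tau|\to\infty$. It is thus uniformly coercive for $|\tau|\ge\tau_0$, and $e(\frac12)\le C(D+F^2)$.

With \eqref{mult} and $D\le NF$, this gives $N\le CF$, uniformly in $\tau$. A point of $\sigma(A)\cap i\mathbb R$ would lie on the boundary of $\sigma(A)$ and be an approximate eigenvalue, which is now excluded. The Gearhart--Pr\"uss theorem (Lemma~\ref{facts}) applies.
\end{proof}

\subsection{Case where $p=\infty$}

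Set
\[
\theta=\exp\Big(-\int_0^1a\Big)\in[0,1),\qquad K_\delta=\{x\in\T:\operatorname{dist}(x,\mathbb Z)\ge\delta\},\quad 0<\delta<\tfrac12 .
\]
For $f\in L^\infty_0$, let $z$ be as in Proposition~\ref{wp}(c) with $s=0$, and let $[f]_t=\sup_{[0,t]\times\T}|z|$. Since $|z_x|,|z_t|\le\|f\|_\infty$, the Arzel\`a--Ascoli theorem shows that every bounded sequence of $L^\infty_0$ has a subsequence that is Cauchy for $[\,\cdot\,]_t$.

\subsubsection{Estimate away from the boundary}

\begin{Lemma}\label{interior}
For all $\delta,\eps>0$ there is $C$ such that, for $f\in L^\infty_0$ and $t\ge2$,
\[
\|U(t)f\|_{L^\infty(K_\delta)}\le(\theta+\eps)\|f\|_\infty+C[f]_t .
\]
\end{Lemma}

\begin{proof}
For $x\notin\mathbb Z$ and $r>0$, let $\beta_x(r)=b(x+r)\exp(-\int_x^{x+r}b)$. The function $b$ is locally integrable off $\mathbb Z$ and even about each integer. So $r\mapsto\int_x^{x+r}b$ is continuous with values in $[0,\infty]$, and consequently $\int_0^2\beta_x=1-\theta$ and $\int_0^\infty\beta_x\le1$. We claim that $w(t)=U(t)f$ satisfies, for almost every $x$,
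\begin{equation}\label{ray}
w(t,x)=\theta\,w(t-2,x)+\int_0^2\beta_x(r)\,Rw(t-r,x+r)\,dr .
\end{equation}
For $a_n$ this is \eqref{duh}. The kernels associated with $a_n$ converge to $\beta_x$ almost everywhere and their integrals converge, so they converge in $L^1(0,2)$ by Scheff\'e's lemma. The corresponding solutions are uniformly bounded and converge almost everywhere along a subsequence. This proves \eqref{ray}.

If $x_0<x$ lie in the same component of $\mathbb R\setminus\mathbb Z$, then $\beta_x(r)=\exp(\int_{x_0}^xb)\,\beta_{x_0}(r+x-x_0)$. Hence $x\mapsto\beta_x$ is continuous into $L^1(0,2)$, and $\{\beta_x:x\in K_\delta\}$ is compact. Choose finitely many $\phi_j\in C^1_c(0,2)$ such that each of these kernels is within $\eps$ of some $\phi_j$ in $L^1$. For almost every $x$ we have $Rw(t-r,x+r)=\frac{d}{dr}z(t-r,x+r)$. After an integration by parts, the integral in \eqref{ray} is therefore bounded in modulus by $\eps\|f\|_\infty+\max_j\|\phi_j'\|_{L^1}[f]_t$.
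\end{proof}

\subsubsection{Estimate up to the boundary}

In probabilistic terms, $\II(a)<\infty$ ensures that the process spends little time near the boundary, wherever it starts.

\begin{Lemma}\label{DF}
Assume $\II(a)<\infty$. For all $h,\eps>0$ there is $C$ such that, for $f\in L^\infty_0$,
\[
\|U(2+h)f\|_\infty\le(\theta+\eps)\|f\|_\infty+C[f]_{2+h}.
\]
\end{Lemma}

\begin{proof}
Let $\chi$ be the indicator function of $\T\setminus K_\delta$, so that $\Pi\chi=2\delta$. The function $u(x)=\int_0^x(\chi-2\delta)$ satisfies $|u|\le\min(x,1-x,\delta)$ on $[0,1]$. Let $y\in H^1_0$ solve $y''=au$. Then $\|y'\|_\infty\le\int_0^1a|u|$ and $(y,u)\in D(A)$. Moreover $A(y,u)=(u,0)$, which is identified with $\chi-2\delta$. Hence $\int_0^hU(r)(\chi-2\delta)\,dr=(U(h)-I)(y'+u)$, and
\[
\Big\|\frac1h\int_0^hU(r)\chi\,dr\Big\|_\infty\le2\delta+\frac2h\Big(\delta+\int_0^1a\min(x,1-x,\delta)\,dx\Big).
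\]
By dominated convergence, we can fix $\delta$ so that the right-hand side is at most $\eps/2$.

Let $w(t)=U(t)f$. By Lemma~\ref{interior}, for $2\le t\le2+h$,
\[
|w(t)|\le M+\|f\|_\infty\chi,\qquad M=(\theta+\eps/2)\|f\|_\infty+C[f]_{2+h}.
\]
Since $w(2+h)=U(r)w(2+h-r)$, positivity gives $|w(2+h)|\le M+\|f\|_\infty U(r)\chi$ for $0\le r\le h$. Average this over $r$.
\end{proof}

\subsubsection{Existence of eigenvalues}

Let $s_\infty$ be the supremum of the real parts of the eigenvalues of $A$ that have an eigenvector in $X_\infty$.

\begin{Proposition}\label{eig}
If $\II(a)<\infty$, then $\omega_\infty\le s_\infty$.
\end{Proposition}

\begin{proof}
Suppose first that $e^{2\omega_\infty}>\theta$. Choose $h,\eps>0$ with $r:=e^{(2+h)\omega_\infty}>\theta+\eps$. The operator $Q=S_\infty(2+h)$ has spectral radius $r$, so it has an approximate eigenvalue $\zeta$ with $|\zeta|=r$. By Lemma~\ref{DF},
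\[
(r-\theta-\eps)\|f\|_\infty\le\|(Q-\zeta)f\|_\infty+C[f]_{2+h},\qquad f\in L_0^\infty .
\]
Thus every bounded sequence with $(Q-\zeta)f_n\to0$ has a subsequence converging in $L^\infty$. It follows that $\ker(Q-\zeta)$ is non-trivial and finite-dimensional. This space is invariant under $U(t)$, which acts continuously on it because it lies in $X_2$. So it contains an eigenvector of $A$, whose eigenvalue $\mu$ satisfies $e^{(2+h)\mu}=\zeta$. Hence $\omega_\infty=\Re\mu\le s_\infty$.

Suppose now that $e^{2\omega_\infty}\le\theta$. If $\theta=0$ there is nothing to prove. Otherwise $a\in L^1(0,1)$, and it suffices to show that $s_\infty\ge-\int_0^1b$. Solve
\[
\rho'=\lambda\rho+b(\rho-\xi),\qquad\xi'=-\lambda\xi+b(\rho-\xi),\qquad\rho(0)=\xi(0)=1,
\]
and let $\Phi(\lambda)=\rho(1)-\xi(1)$, an entire function. If $\Phi(\lambda)=0$ and $\lambda\ne0$, then $(v/\lambda,v)$, with $v=\frac12(\rho-\xi)$, is an eigenvector of $A$ in $X_\infty$. For $\lambda=\mu+in\pi$, the functions $\rho_n=e^{-in\pi x}\rho$ and $\xi_n=e^{in\pi x}\xi$ solve
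\[
\rho_n'=(\mu+b)\rho_n-be^{-2in\pi x}\xi_n,\qquad\xi_n'=-(\mu+b)\xi_n+be^{2in\pi x}\rho_n .
\]
By Gronwall's lemma they are bounded and equicontinuous, uniformly in $n$ and locally uniformly in $\mu$. By the Riemann--Lebesgue lemma, their only possible uniform limits are $\exp(\pm(\mu x+\int_0^xb))$. So $(-1)^n\Phi(\mu+in\pi)\to2\sinh(\mu+\int_0^1b)$, locally uniformly in $\mu$ by Vitali's theorem. Hurwitz's theorem provides zeros $\lambda_n=in\pi-\int_0^1b+o(1)$ of $\Phi$.
\end{proof}

\subsection{Case where $1<p<\infty$ and $a$ is not integrable}

\begin{Proposition}\label{sdg}
If $\int_0^1a=\infty$ and $1<p<\infty$, then $\omega_p\le\sup\Re\sigma(A_p)$.
\end{Proposition}

\begin{proof}
Here $\theta=0$, so Lemma~\ref{interior} shows that $\mathbf 1_{K_\delta}P(2)$ is compact on $L^\infty$. By Lemma~\ref{compact} it is compact on $L^p$.

We may assume that $\omega:=\omega_p>-\infty$. Choose $\zeta$ with $|\zeta|=e^{2\omega}$ and unit vectors $f_n\in L^p_0$, converging weakly to some $f$, such that $(U(2)-\zeta)f_n\to0$. If $f\ne0$, then $\zeta$ is an eigenvalue of $S_p(2)$. By Lemma~\ref{facts}, $A_p$ then has an eigenvalue of real part $\omega$. So assume $f=0$, and set
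\[
h_n(t)=e^{-\omega t}U(t)f_n,\qquad G_n^s=\Big(\int_s^{s+2}|h_n(t)|^p\,dt\Big)^{1/p},\qquad G_n=G_n^0 .
\]
We record four properties of these functions.

First, $\|U(2)f_n\|_p\le\|h_n(t)\|_p\le e^{-2\omega}$ for $t\in[0,2]$. So $\|G_n\|_p$ is bounded, and bounded away from $0$ for large $n$.

Second, $\zeta\mathbf 1_{K_\delta}h_n(t)=\mathbf 1_{K_\delta}P(2)h_n(t)+o(1)\to0$ in $L^p$ for every $t$, by compactness. Hence $\mathbf 1_{K_\delta}G_n\to0$ in $L^p$ for every $\delta$. Since $p>1$, H\"older's inequality gives $\Pi G_n\to0$.

Third, $|h_n(t+2)|-|h_n(t)|\to0$ in $L^p$, locally uniformly in $t$. Therefore, for every $s\ge0$,
\[
\|G^s_n-G_n\|_p^p\le\|(G_n^s)^p-G_n^p\|_1\le\int_0^s\big\||h_n(t+2)|^p-|h_n(t)|^p\big\|_1dt\longrightarrow0 .
\]

Fourth, $U(s)G_n\ge e^{\omega s}G_n^s$. Indeed, for $\phi$ in the unit ball of $L^{p'}(0,2)$, positivity gives
\[
e^{\omega s}\Big|\int_0^2\phi(t)h_n(t+s)\,dt\Big|=\Big|U(s)\int_0^2\phi(t)h_n(t)\,dt\Big|\le U(s)G_n,
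\]
and we take the supremum over a countable dense set of such $\phi$.

Now fix $j\ge1$ and let $k_j(s)=s^{j-1}e^{-s}/(j-1)!$. Since $e^{\omega s}\|G_n^s\|_p\le\|G_n\|_p$, dominated convergence yields
\[
\Big\|\int_0^\infty k_j(s)U(s)G_n\,ds\Big\|_p\ge\Big\|\int_0^\infty k_j(s)e^{\omega s}G^s_n\,ds\Big\|_p=(1-\omega)^{-j}\|G_n\|_p+o(1).
\]
The first integral equals $(1-A_p)^{-j}(G_n-\Pi G_n)+\Pi G_n$. So $\|(1-A_p)^{-j}\|\ge(1-\omega)^{-j}$ for every $j$. By the spectral radius formula, $\sigma(A_p)$ meets the disc $|\lambda-1|\le1-\omega$, on which $\Re\lambda\ge\omega$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}

Item (i) follows from Lemma~\ref{nec}, Proposition~\ref{hilb} and \eqref{interp}.

Suppose $\II(a)<\infty$. An eigenvector of $A$ in $X_\infty$ is an eigenvector of every $A_p$. So, by \eqref{interp} and Proposition~\ref{eig},
\[
s_\infty\le\sup\Re\sigma(A_p)\le\omega_p\le\omega_\infty\le s_\infty,\qquad1\le p<\infty .
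\]
This proves (iv), and (iii) in this case. Since $\HH(a)\le2\II(a)$, the common value is $\omega_2<0$. Together with Lemma~\ref{nec}, this proves (ii).

Finally, suppose $\II(a)=\infty$. Lemma~\ref{nec} gives $0\in\sigma(A_1)$, so $\sup\Re\sigma(A_1)=\omega_1=\omega_\infty=0$. For $1<p<\infty$, item (iii) follows from Proposition~\ref{sdg}. \qed

\section{Case of a time-dependent damping}

For $T>0$, $s\ge0$ and a bounded real function $\varphi$ on $\T$, set
\[
\DD_s(\varphi)=\int_s^{s+T}\!\!\int_\T b(t,x)\,|\varphi(t+x)-\varphi(t-x)|^2\,dx\,dt .
\]
Thus $\DD_s(\mathbf 1_E)$ is the total damping at the points where a ray labelled in $E$ crosses a ray labelled outside $E$.

\begin{Theorem}\label{time}
Assume $\mathbf{(H_2)}$. Then $\omega_p$ does not depend on $p\in[1,\infty]$. It is negative if and only if there are $T,c>0$ such that
\begin{equation}\label{C}
\DD_s(\mathbf 1_E)\ge c|E|\qquad\text{for all }s\ge0\text{ and all measurable }E\subset\T\text{ with }|E|\le1 .
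\end{equation}
In that case $\|S_p(t,s)\|\le Ce^{-\gamma(t-s)}$ for all $p\in[1,\infty]$, where $C,\gamma>0$ depend only on $T$, $c$ and a majorant of $\eta$ that tends to zero.
\end{Theorem}

\begin{Remark}
Condition \eqref{C} can be viewed as a quantitative version, uniform in time, of the observability conditions of \cite{NWX,HX}. The main new point is the passage to all $p$. By Theorem~\ref{main}, the example $a=x^{-2}$ shows that $\mathbf{(H_2)}$ cannot simply be dropped.
\end{Remark}

\subsection{Independence of $p$}

\begin{Lemma}\label{DFt}
Let $t=s+T$, $\Lambda>0$ and $q\in[1,\infty]$. For every $f\in L^\infty(\T)$,
\[
\|U(t,s)f\|_\infty\le\big(\|P(t,s)\|_q+(T+1)\eta(\Lambda)\big)\|f\|_\infty+\Lambda(T+2)\|f\|_1 .
\]
\end{Lemma}

\begin{proof}
By positivity we may assume $f\ge0$. The function $z(\tau,\cdot)$ of Proposition~\ref{wp}(c) is then non-decreasing on $\mathbb R$, and $z(\tau,k)=k\|f\|_1/2$ for $k\in\mathbb Z$. Hence, for almost every $x$,
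\[
\int_s^tRw(\tau,x+t-\tau)\,d\tau=z(s,x+T)-z(t,x)\le(T+2)\|f\|_1 .
\]
Inserting $b\le\Lambda+(a-\Lambda)_+$ into \eqref{duh} gives the estimate with $d_*=\|d(t,s,\cdot)\|_\infty$ in place of $\|P(t,s)\|_q$.

Now choose $B\subset\T$ with $0<|B|<\eps$ on which $d(t,s,\cdot)\ge d_*-\eps$. By \eqref{duh}, $P(t,s)\mathbf 1_{B+T}\ge d_*-2\eps$ on $B$. Letting $\eps\to0$ gives $d_*\le\|P(t,s)\|_q$.
\end{proof}

\begin{Proposition}\label{transfer}
Suppose that, for some $q\in[1,\infty]$, $\|P(t,s)\|_q\le C_0e^{\omega(t-s)}$ for all $0\le s\le t$. Let $\omega'>\omega$. Then $\|P(t,s)\|_p\le Ce^{\omega'(t-s)}$ for all $p\in[1,\infty]$, with $C$ depending only on $C_0,\omega,\omega'$ and the majorant of $\eta$.
\end{Proposition}

\begin{proof}
Choose $T$, and then $\Lambda$, so that $C_0e^{\omega T}$ and $(T+1)\eta(\Lambda)$ are both at most $\frac14e^{\omega'T}$. For $\|f\|_\infty\le1$, let $f_k=P(s+kT,s)f$ and $x_k=e^{-\omega'kT}\|f_k\|_\infty$. The hypothesis gives $\|f_k\|_1\le2C_0e^{\omega kT}$, so Lemma~\ref{DFt} yields $x_{k+1}\le\frac12x_k+C$. Thus $(x_k)$ is bounded. Contractivity handles intermediate times, and the case $p=\infty$ follows.

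This argument uses the hypothesis only on subintervals of $[s,t]$. On these, by Proposition~\ref{wp}(b), the reversed damping satisfies the hypothesis with $q'$. Since $a$ is even in $x$, it also satisfies $\mathbf{(H_2)}$ with the same majorant. So the $L^\infty$ bound holds for the transpose of $P(t,s)$, which is the case $p=1$. Interpolation gives the other values of $p$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{time}}

By Proposition~\ref{transfer}, it remains to characterize stability for $p=2$, with the stated dependence of constants. Fix $T$. Let $M>0$ bound the integral of $b$ along almost every ray of duration $T$; it can be chosen in terms of $T$ and the majorant of $\eta$. Double integrals below are over $[s,s+T]\times\T$.

Let $\varphi$ be real and bounded. Let $w^0(t,x)=\varphi(t+x)$ be the free solution, and let $w$ be the damped solution with $w(s)=w^0(s)$. Integrating along rays and using that $b$ is even, we find
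\[
\Delta:=\|w(s)\|_2^2-\|w(s+T)\|_2^2=\iint b\,(w-Rw)^2 .
\]
We claim that
\begin{equation}\label{comp}
\Delta\le\DD_s(\varphi)\le(1+2M)^2\Delta .
\end{equation}
The difference $y=w-w^0$ solves $y_t-y_x=-b(w-Rw)$ with $y(s)=0$. Hence
\[
0\le\|y(s+T)\|_2^2=-\iint b\,(y-Ry)(w-Rw)\le-\Delta+\sqrt{\Delta\,\DD_s(\varphi)},
\]
which is the first inequality. On each ray, $y^2$ is at most $M$ times the integral of $b(w-Rw)^2$ along that ray. So $\iint by^2\le M^2\Delta$, and the second inequality follows from $w^0-Rw^0=(w-Rw)-(y-Ry)$.

If \eqref{C} holds, then \eqref{comp}, Lemma~\ref{cheeger} and density give, for every $s\ge0$,
\[
\|S_2(s+T,s)\|^2\le1-\frac{c^2}{4M(1+2M)^2},
\]
and exponential stability follows. Conversely, if $\omega_2<0$, choose $T$ with $\|S_2(s+T,s)\|\le\frac12$ for all $s$. For $\varphi=\mathbf 1_E-|E|/2$ with $|E|\le1$, \eqref{comp} gives $\DD_s(\mathbf 1_E)\ge\frac34\|\varphi\|_2^2\ge\frac38|E|$. \qed

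\begin{Corollary}\label{cor}
Let $a_0\in L^1(0,1)$ be non-negative and not zero almost everywhere.
\begin{itemize}
\item[(i)] If $a$ satisfies $\mathbf{(H_2)}$ and $a(t,x)\ge a_0(x)$, then \eqref{prob} is exponentially stable in $X_p$ for every $p\in[1,\infty]$.
\item[(ii)] Let $g:\mathbb R\to\mathbb R$ be continuous. Assume that for each $r>0$ there are $c_r,C_r>0$ with $c_r\le g(v)/v\le C_r$ for $0<|v|\le r$. Then for each $r$ there are $C,\gamma>0$ with the following property. Let $z$ be a real solution of $z_{tt}-z_{xx}+a_0g(z_t)=0$ with Dirichlet conditions, Lipschitz on bounded time intervals, such that $\|(z_0,z_1)\|_{X_\infty}\le r$. Then
\[
\|(z,z_t)(t)\|_{X_p}\le Ce^{-\gamma t}\|(z_0,z_1)\|_{X_p},\qquad t\ge0,\quad1\le p\le\infty .
\]
\end{itemize}
\end{Corollary}

\begin{proof}
(i) Take $T=2$. Parseval's identity in $t$ gives $\DD_s(\varphi)\ge4c_0\|\varphi-\Pi\varphi\|_2^2$, where
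\[
c_0=\inf_{k\ge1}\int_0^1a_0(x)\sin^2(k\pi x)\,dx .
\]
Each of these integrals is positive and they tend to $\frac12\int_0^1a_0$, so $c_0>0$. Thus \eqref{C} holds with $c=2c_0$.

(ii) By d'Alembert's formula, $w=z_x+z_t$ solves \eqref{mild} with $a=a_0\,g(z_t)/z_t$, where the quotient is set to $c_r$ when $z_t=0$. This damping satisfies $\mathbf{(H_2)}$ on bounded time intervals, so $|z_t|\le\|w(t)\|_\infty\le r$ by Proposition~\ref{wp}. Hence $c_ra_0\le a\le C_ra_0$ for all times, and Theorem~\ref{time} applies with constants independent of $z$.
\end{proof}

\section{Case of a global constant damping}

The exponent $\omega_p$ does not depend on $p$ for a constant damping, but the prefactor does. In particular, the bound $\|S_p(t)\|\le Ce^{\omega t}$, valid for every $\omega>\omega_p$, can hold at $\omega=\omega_p$ for $p=2$ and fail there for all other $p$.

\begin{Proposition}
Let $a\equiv2\alpha>0$ and $p\in[1,\infty]$. Up to positive factors depending only on $\alpha$ and $p$, for all $t\ge0$,
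\[
\|S_p(t)\|\asymp
\begin{cases}
(1+t)^{\frac12|\frac1p-\frac12|}\,e^{-\alpha t},&\alpha<\pi,\\
(1+t)\,e^{-\pi t},&\alpha=\pi,\\
e^{-(\alpha-\sqrt{\alpha^2-\pi^2})\,t},&\alpha>\pi .
\end{cases}
\]
\end{Proposition}

\begin{proof}
For $k\ge1$, $e^{\alpha t}U(t)$ acts on the span of $e^{\pm ik\pi x}$ as $e^{tM_k}$, where
\[
M_k=\begin{pmatrix}ik\pi&\alpha\\ \alpha&-ik\pi\end{pmatrix},\qquad M_k^2=(\alpha^2-k^2\pi^2)I .
\]
If $k\pi>\alpha$ and $\nu_k=\sqrt{k^2\pi^2-\alpha^2}$, then $e^{tM_k}=\operatorname{diag}(e^{i\nu_kt},e^{-i\nu_kt})+O(1/k)$, uniformly in $t$. The remainders define an operator that is uniformly bounded from $L^1$ to $L^2$ and from $L^2$ to $L^\infty$, hence on every $L^p$.

Up to this operator, a translation, and the modes with $|k|\pi\le\alpha$, we are left with the Fourier multiplier $m_k=e^{it\phi(k)}$, $|k|\pi>\alpha$. Here $\phi$ is odd and $\phi(k)=\nu_k-k\pi$ for $k>\alpha/\pi$. For large $|k|$, $|\phi'(k)|\asymp|k|^{-2}$ and $|\phi''(k)|\asymp|k|^{-3}$. We show that this multiplier has norm $\asymp t^{\frac12|\frac1p-\frac12|}$ on $L^p$ for large $t$. By duality we may assume $p\le2$.

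For the upper bound, use a smooth dyadic partition in $k$. The part $|k|\lesssim\sqrt t$ has $\ell^2$ norm $O(t^{1/4})$. A piece $|k|\asymp N\ge\sqrt t$ of the sequence $m_k-1$ has $\ell^2$ norm $O(N^{1/2})$, and its first differences have $\ell^2$ norm $O(tN^{-3/2})$. By Lemma~\ref{facts}(5), its kernel has $L^1$ norm $O((t/N)^{1/2})$. Summing over $N$, the multiplier has norm $O(t^{1/4})$ on $L^1$. Interpolate with $L^2$.

For the lower bound, let $N=\sqrt t$ and $f=\sum_k\psi(k/N)e^{ik\pi x}$, with $0\neq\psi\in C_c^\infty(1,2)$. Then $\|f\|_p\lesssim N^{1-1/p}$, and the image $g$ of $f$ satisfies $\|g\|_2\asymp N^{1/2}$. Since $|t\phi''|\asymp1/N$ on $[N,2N]$, Lemma~\ref{facts}(6) and summation by parts give $\|g\|_\infty\lesssim N^{1/2}$. From $\|g\|_2^2\le\|g\|_\infty^{2-p}\|g\|_p^p$ we get $\|g\|_p/\|f\|_p\gtrsim N^{\frac1p-\frac12}$.

The eigenvalues of real part $-\alpha$ give $\|S_p(t)\|\ge e^{-\alpha t}$, which covers $p=2$ and bounded times. This proves the case $\alpha<\pi$. For $\alpha\ge\pi$ the block $k=1$ dominates: $M_1$ is nilpotent and non-zero if $\alpha=\pi$, and has the eigenvalues $\pm\sqrt{\alpha^2-\pi^2}$ if $\alpha>\pi$.
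\end{proof}

\appendix
\section{Appendix}

The first lemma lists classical facts. Items (1)--(4) can be found in \cite[Chapters III--V]{EN}, and item (6) in \cite[Theorem 2.2]{GK}.

\begin{Lemma}\label{facts}\
\begin{enumerate}
\item[(1)] (Trotter--Kato) If $B_n$ and $B$ generate contraction $C^0$-semigroups and $(1-B_n)^{-1}\to(1-B)^{-1}$ strongly, then $e^{tB_n}\to e^{tB}$ strongly, locally uniformly in $t$.
\item[(2)] (Gearhart--Pr\"uss) A contraction $C^0$-semigroup on a Hilbert space is exponentially stable if the resolvent of its generator exists and is bounded on $i\mathbb R$.
\item[(3)] Boundary points of the spectrum of a closed operator are approximate eigenvalues.
\item[(4)] If $B$ generates a $C^0$-semigroup and $t>0$, every non-zero eigenvalue of $e^{tB}$ equals $e^{t\mu}$ for some eigenvalue $\mu$ of $B$.
\item[(5)] (Carlson--Beurling) For $c\in\ell^2(\mathbb Z)$, $\|\sum_kc_ke^{ik\pi x}\|_1\le C\|c\|_{\ell^2}^{1/2}\|(c_{k+1}-c_k)_k\|_{\ell^2}^{1/2}$.
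\item[(6)] (van der Corput) If $\phi$ is real and $\lambda\le|\phi''|\le C_1\lambda$ on an interval $J$, then $|\sum_{k\in J\cap\mathbb Z}e^{i\phi(k)}|\le C(|J|\lambda^{1/2}+\lambda^{-1/2}+1)$, where $C$ depends only on $C_1$.
\end{enumerate}
\end{Lemma}

The next lemma is a case of Krasnosel'skii's theorem on the interpolation of compactness.

\begin{Lemma}\label{compact}
An operator $B$ that is bounded on $L^1(\T)$ and compact on $L^\infty(\T)$ is compact on $L^p(\T)$ for $1<p<\infty$.
\end{Lemma}

\begin{proof}
The image under $B$ of the unit ball of $L^\infty$ has a finite $\eps$-net of simple functions. Let $\mathbb E$ be the conditional expectation onto the finite partition they generate. Then $\|B-\mathbb EB\|_\infty\le2\eps$ and $\|B-\mathbb EB\|_1\le2\|B\|_1$. By interpolation, $B$ is a norm limit of finite-rank operators on $L^p$.
\end{proof}

The last lemma is Cheeger's inequality, proved as in \cite{LS}.

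\begin{Lemma}\label{cheeger}
Assume \eqref{C}, and let $M>0$ bound the integral of $b$ along almost every ray of duration $T$. Then $\DD_s(\varphi)\ge\frac{c^2}{4M}\|\varphi\|_2^2$ for every real $\varphi\in L^\infty_0$.
\end{Lemma}

\begin{proof}
Let $\psi\ge0$ be bounded, with $|\{\psi>0\}|\le1$. Apply \eqref{C} to the level sets of $\psi^2$, and then the Cauchy--Schwarz inequality:
\[
c\|\psi\|_2^2\le\iint b\,|\psi^2(t+x)-\psi^2(t-x)|\le\DD_s(\psi)^{1/2}\big(4M\|\psi\|_2^2\big)^{1/2}.
\]
Here we used $\iint b\,\psi^2(t\pm x)\le M\|\psi\|_2^2$. So $\DD_s(\psi)\ge\frac{c^2}{4M}\|\psi\|_2^2$. Now let $m$ be a median of $\varphi$. Then
\[
\DD_s(\varphi)\ge\DD_s\big((\varphi-m)_+\big)+\DD_s\big((\varphi-m)_-\big)\ge\frac{c^2}{4M}\|\varphi-m\|_2^2\ge\frac{c^2}{4M}\|\varphi\|_2^2 .\qedhere
\]
\end{proof}

\end{document}
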